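# Loewy factorizable equations: an algebraic exceptional set, and Hayman's conjecture up to order three

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

"Meromorphic" means meromorphic in ℂ. We use the standard notation of Nevanlinna theory [L]. Hayman [H] conjectured that every meromorphic solution of an algebraic differential equation of order $n$ satisfies $T(r,u)<a\exp_{n-1}(br^c)$ for some constants $a,b,c$. The case $n=2$ is Bank's conjecture [B].

Ng and Wu [NW] studied this conjecture for the equations
$$[D-(a_nu+b_n)]\cdots[D-(a_1u+b_1)]\,(u-\alpha)=0,\qquad D=d/dz. \tag{1}$$

### Known results

Write $\mathbf a=(a_1,\dots,a_n)$. Let $W$ be the class of elliptic functions, rational functions, and rational functions of one exponential. Ng and Wu proved the following.

* If $\mathbf a$ lies outside a **countable** union of hypersurfaces, every meromorphic solution of (1) belongs to $W$.
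* For $n=2$ they found all meromorphic solutions and verified the conjecture, except when $2-4a_1/a_2\in\{5,7,8,9,\dots\}$.

I know of no later improvement for (1) with $n\ge3$. Bank's conjecture is known for homogeneous equations [S] and for particular families [CNW, HW, Z]; see [Z] for its status. The equations $P(u^{(k)},u)=0$ are treated in [ELN, ENZ, M]. Guillot [G] described the geometry of vector fields on surfaces that have a single-valued solution.

### New results

For $k\ge 1$ put
$$Q_k(j)=\sum_{s=1}^{k}\ \prod_{i=s}^{k-1}\Big(1-\frac{j}{i-ka_i/a_k}\Big).$$
The first theorem replaces the countable union by **finitely many explicit** hypersurfaces, and replaces $W$ by a much smaller class.

**Theorem A.** *Suppose that $a_1\cdots a_n\neq0$ and that, for $1\le k<\ell\le n$,*
$$ka_\ell/a_k\notin\{-2\ell,-2\ell+1,\dots,\ell\},\qquad Q_\ell(1)\,Q_\ell(2)\ne0. \tag{2}$$
*Then, for all $b_i$ and $\alpha$, every nonconstant meromorphic solution of (1) satisfies*
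$$u'=\frac{a_\ell}{\ell}u^2+\beta u+\gamma$$
*for some $\ell\le n$ and constants $\beta,\gamma$. In particular, $u$ is a Möbius function of $z$ or of some $e^{\lambda z}$.*

For Hayman's conjecture the exceptional set can be reduced further. For $n\le3$ it disappears.

**Theorem B.** *Let $u$ be a meromorphic solution of (1), with arbitrary $b_i$ and $\alpha$.*

1. *If $n\le3$, then $T(r,u)=O(e^{Cr})$ for some $C$, with no restriction on $\mathbf a$.*
2. *For every $n$ there is an algebraic set $Z_n\subset\mathbb C^n$ of codimension at least two such that $T(r,u)=O(e^{Cr})$ whenever $\mathbf a\notin Z_n$.*
3. *If $a_1\cdots a_n\ne0$ and no $ka_\ell/a_k$ with $k<\ell$ is a negative integer, then $T(r,u)=O(r)$. This applies whenever all $a_i$ lie in an open half-plane bounded by a line through $0$.*

For $n=3$ this is one exponential better than Hayman's bound. The proof uses the following theorem, which we deduce from Guillot's classification.

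**Theorem C.** *If $u$ is meromorphic and $F(u,u',u'')=0$ for a nonzero polynomial $F$ with constant coefficients, then $T(r,u)=O(e^{Cr})$ for some $C$. Thus Bank's conjecture holds for all autonomous equations.*

The exponential bounds are sharp. If $a_1\neq0$, $a_2=\alpha=0$, $b_1=1$ and $b_2=2$, then $u=a_1^{-1}e^z\tan e^z$ solves (1) for every $n\ge2$. This example also shows that the exceptional set in Theorem A must contain a hypersurface. Hayman's conjecture for (1) is not settled here when $n\ge4$ and $\mathbf a\in Z_n$ is covered by neither Theorem A nor Theorem B(3).

The construction of auxiliary functions from a few Laurent coefficients follows an idea of Halburd and Wang [HW]. Lemma 5 is the Wiman–Valiron argument used in [H].

## 2. Preliminaries

Translating $u$ changes only the $b_i$, so we assume $\alpha=0$. Put
$$y_0=u,\qquad y_k=y_{k-1}'-(a_ku+b_k)y_{k-1}.$$
Give $u^{(i)}$ weight $i+1$. Then $y_k$ is a differential polynomial of weight $k+1$, and its part of top weight is obtained by setting all $b_i=0$. Apart from $(-1)^ka_1\cdots a_ku^{k+1}$, all its terms have degree at most $k$.

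The *level* of a nonconstant solution is the least $\ell$ with $y_\ell\equiv0$. Then
$$h:=y_{\ell-1}\not\equiv0,\qquad h'/h=a_\ell u+b_\ell. \tag{3}$$

We write $S(r,u)$ for a quantity that is $o(T(r,u))$ outside a set of finite measure. Every differential polynomial $F$ in $u$ with constant coefficients satisfies $m(r,F)\le(\deg F)\,m(r,u)+S(r,u)$. The letter $C$ denotes a constant that may change from line to line.

**Lemma 1.** *A formal Laurent series in $t=z-z_0$ that has a pole and solves $y_\ell=0$ has the form*
$$u=\rho t^{-1}+\sum_{j\ge1}u_jt^{j-1}.$$
*Put $\mu_i=i+a_i\rho$. Then $\mu_k=0$ for some $k\le\ell$. The least such $k$ is called the* type *of the pole. The equation is equivalent to a recursion*
$$P(j)u_j=\Phi_j(u_1,\dots,u_{j-1}),\qquad P(j)=c\,(j+1)\,Q_k(j)\prod_{i=k+1}^{\ell}(j-\mu_i), \tag{4}$$
*where $c\neq0$, and $\Phi_j$ is a polynomial of weight at most $j$ when $u_i$ has weight $i$.*

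*Proof.* At a multiple pole, each $y_i$ would have a pole of higher order than $y_{i-1}$. So the pole is simple. The shape of the recursion follows from the weights.

To find $P$, set all $b_i=0$ and substitute $u=\rho t^{-1}+\varepsilon t^{j-1}$. Then $y_i=t^{-i-1}(c_i+\varepsilon P_it^j)+O(\varepsilon^2)$, where
$$c_0=\rho,\quad P_0=1,\quad c_i=-\mu_ic_{i-1},\quad P_i=(j-\mu_i)P_{i-1}-a_ic_{i-1}.$$
Since $c_\ell=0$, some $\mu_k$ vanishes; take the least such $k$.

For $i\le k$ put $g_i=i+j\rho P_{i-1}/c_{i-1}$. Then $g_1=j+1$ and $g_{i+1}=(1-j/\mu_i)g_i+j+1$. Hence $g_k=(j+1)Q_k(j)$. Finally, $P_k=c_{k-1}g_k/\rho$, and $P_i=(j-\mu_i)P_{i-1}$ for $i>k$. ∎

We call the roots of $P(j)/(j+1)$ the *indices* of the residue $\rho$.

**Lemma 2.** *Let $u$ be a nonconstant meromorphic solution of level $\ell$.*

*(a) If $a_\ell\ne0$, then $m(r,u)=S(r,u)$. The zeros and poles of $h$ are exactly the poles of $u$. At a pole with residue $\rho$, the order of $h$ is $a_\ell\rho$, and this is an integer $\ge-\ell$.*

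*(b) If $a_\ell=0$ and $a_1\cdots a_{\ell-1}\ne0$, then $m(r,u)=O(r)+S(r,u)$.*

*Proof.* Part (a) follows from (3), the lemma on the logarithmic derivative, and the fact that $h$ has weight $\ell$. For rational $u$ the error terms are $O(1)$.

In (b) we have $y_{\ell-1}=ce^{b_\ell z}$. Divide this equation by $u^{\ell-1}$ where $|u|\ge1$. This bounds $|u|$ by a polynomial in $|e^{b_\ell z}|$ and the quantities $|u^{(i)}/u|$. ∎

We also use a standard consequence of Gronwall's inequality.

**(L)** *If $w\not\equiv0$ solves a monic homogeneous linear equation whose coefficients are entire of exponential type, then $w$ is entire and $T(r,w'/w)=O(e^{Cr})$.*

## 3. Proof of Theorem A

Let $u$ have level $\ell$. Let $N_\ell(r)$ count its poles of type $\ell$, and let $N_*(r)$ count its other poles.

At a pole of type $\ell$, the function $h$ has a pole of order $\ell$. At a pole of type $k<\ell$, the order of $h$ is the integer $-ka_\ell/a_k\ge-\ell$. By (2) this order is at least $2\ell+1$. Since $m(r,h)=S(r,u)$, the first main theorem gives
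$$(2\ell+1)N_*(r)\le \ell N_\ell(r)+S(r,u). \tag{5}$$

At poles of type $\ell$ we have $\rho=-\ell/a_\ell$. By (2) and (4), the coefficients $u_1,u_2$ are the same at all these poles. There
$$u'+u^2/\rho=2u_1t^{-1}+(3u_2+u_1^2/\rho)+O(t).$$
So there are constants $\beta,\gamma$ such that $R=u'+u^2/\rho-\beta u-\gamma$ vanishes at every pole of type $\ell$. At the other poles of $u$, the function $R$ has at most double poles. Also $m(r,R)=S(r,u)$.

If $R\not\equiv0$, then by (5)
$$N_\ell(r)\le T(r,R)+O(1)\le2N_*(r)+S(r,u)\le\frac{2\ell}{2\ell+1}N_\ell(r)+S(r,u).$$
Then $N_\ell$, $N_*$ and $m(r,u)$ are all $S(r,u)$, which is impossible. Hence $R\equiv0$. ∎

Theorem A covers the case left open in [NW].

**Corollary 3.** *Let $n=2$, $\alpha=0$ and $\nu=2-4a_1/a_2\in\{5,7,8,\dots\}$. The nonconstant meromorphic solutions of (1) are those of $u'=u(a_1u+b_1)$, together with those of $u'=\frac{a_2}2(u-e_1)(u-e_2)$ in the following cases:*

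| Condition | $(e_1,e_2)$ |
|---|---|
| $b_2=a_2b_1/(2a_1)$ | $(0,\,-b_1/a_1)$ |
| $b_2=2b_1$ | $(0,\,-b_2/a_2)$ |
| $b_2=(a_2-2a_1)b_1/a_1$ | $(-b_1/a_1,\,-b_2/a_2)$ |

*Proof.* Here $a_2/a_1=-4/(\nu-2)\notin\mathbb Z$ and $Q_2(j)=2(1-j/\nu)$, so (2) holds. Thus a solution of level 2 satisfies $u'=\frac{a_2}2(u-e_1)(u-e_2)$ for some $e_1,e_2$, and it takes every finite value other than $e_1,e_2$.

The function $y_1$ is a quadratic polynomial in $u$, and by (3) it has no zeros where $u$ is finite. After relabelling, $y_1/(\frac{a_2}2-a_1)$ therefore equals $(u-e_1)(u-e_2)$ or $(u-e_1)^2$. Comparing with $y_1=u'-u(a_1u+b_1)$ and (3) gives exactly the table. ∎

Equations with positive integer indices are also studied by Demina [D], and I make no priority claim for this second-order list.

## 4. Proof of Theorem C

We use the following case of the Main Theorem of [G].

**Guillot's theorem.** *Let $X$ be a rational vector field on a smooth projective surface $\Sigma$. Let $\gamma:\mathbb C\to\Sigma$ be a Zariski dense holomorphic map that is a solution of $X$ off the poles of $X$. Then, after a birational transformation, one of the following holds:*

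* *$X$ is holomorphic.*
* *$X$ preserves a fibration $\pi:\Sigma\to B$ with rational or elliptic fibres over a rational or elliptic curve. That is, $X$ projects to a vector field on $B$. The poles of $X$ lie in fibres.*

If $u,u'$ are algebraically dependent, then classically $u\in W$, and $T(r,u)=O(r^2)$. Otherwise $\mathbb C(u,u',u'')$ is a differential field of transcendence degree two. It is the function field of a smooth projective surface $\Sigma$. Differentiation defines $X$, and evaluation defines $\gamma$.

Pass to the model given by Guillot's theorem, and fix a projective embedding. Since $u$ is a rational function on $\Sigma$, it suffices to show that the Fubini–Study area of $\gamma$ on $|z|\le r$ is $O(e^{Cr})$. If $X$ is holomorphic, then $\|\gamma'\|$ is bounded and we are done.

In the fibred case, $g=\pi\circ\gamma$ is a nonconstant single-valued solution of a vector field on $B$. Such a vector field is holomorphic [G, §2.1]. So in a suitable coordinate $g$ is $z$, or $e^{\lambda z}$, or the universal covering of an elliptic curve. Let $\Lambda$ be the group of periods of $g$.

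Choose a finite nonempty set $E\subset B$ such that $X$ is holomorphic off $\pi^{-1}(E)$. The set $g^{-1}(E)$ is a finite union of cosets $z_0+\Lambda$. Outside the discs of any fixed radius $\delta$ about its points, we have $\operatorname{dist}(g(z),E)\ge ce^{-C|z|}$. The poles of $X$ have finite order, so $\|\gamma'(z)\|=O(e^{C|z|})$ there.

Only $O(r^2)$ of the discs meet $|z|\le r$. It remains to bound the area on each disc uniformly, for small $\delta$.

**Claim.** *For each $z_0\in g^{-1}(E)$ there are an integer $N\ge1$ and a finite-dimensional space $V$ of functions holomorphic near $\tau=0$ such that every map $\tau\mapsto\gamma(z_0+\omega+\tau^N)$, $\omega\in\Lambda$, has homogeneous coordinates in $V$.*

It suffices to find such a space of meromorphic germs, since we may multiply by a power of $\tau$.

*Rational fibres.* Here $\mathbb C(\Sigma)=\mathbb C(B)(x)$. Since $X$ is holomorphic along the general fibre, $x$ satisfies a Riccati equation over $\mathbb C(B)$. All the translates $x(z_0+\omega+\tau)$ therefore satisfy the same Riccati equation.

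If there are at most two distinct translates, the claim is clear. Otherwise, by constancy of the cross-ratio, each translate is a quotient of polynomials of degree at most two in three fixed ones. The homogeneous coordinates of $\Sigma$ can be taken to be polynomials in $x$ over $\mathbb C(B)$. Clearing denominators proves the claim, with $N=1$.

*Elliptic fibres.* The flow of $X$ identifies nearby general fibres, so the fibration is isotrivial. After a finite base change $B'\to B$, it becomes a product $U\times E_0$ over a Zariski open set $U\subset B'$, with $E_0$ an elliptic curve. In a flat coordinate $s$ on $E_0$, the vertical component of $X$ is $\phi\,\partial_s$. It is holomorphic on general fibres, so $\phi\in\mathbb C(B')$.

Choose $N$ so that $g(z_0+\tau^N)$ lifts to a germ $\tilde g(\tau)$ in $B'$. Each translate of $\gamma$ then gives a holomorphic germ $s_\omega(\tau)\in E_0$ with
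$$ds_\omega=\phi(\tilde g(\tau))\,d(\tau^N).$$
Hence $s_\omega-s_0$ is constant. By the addition theorem, $\wp(s_\omega)$ and $\wp'(s_\omega)$ are quotients of polynomials of bounded degree in $\wp(s_0),\wp'(s_0)$. The homogeneous coordinates of $\Sigma$ can be taken to be polynomials in $\wp(s),\wp'(s)$ over $\mathbb C(B')$. This proves the claim.

By compactness of the unit sphere of $V$ and Hurwitz's theorem, the nonzero elements of $V$ have a uniformly bounded number of zeros in a small fixed disc. So the maps in the claim meet every hyperplane a bounded number of times. By Crofton's formula their areas are uniformly bounded. ∎

## 5. Proof of Theorem B(2) and B(3)

**Lemma 4.** *For each integer $K\ge1$ there is an integer $J=J(K)$ with the following property. Let $u$ be meromorphic, with $u,u',u''$ algebraically independent over ℂ. Let $\mathcal P$ be a set of simple poles with a common residue. Suppose there are polynomials $\varphi_j$ with $\deg\varphi_j\le j$ such that, at each point of $\mathcal P$,*
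$$(u_1,\dots,u_J)=(\varphi_1(c),\dots,\varphi_J(c))\quad\text{for some }c\in\mathbb C.$$
*Then $N_{\mathcal P}(r)\le T(r,u)/K+S(r,u)$, with an exceptional set depending only on $u$.*

*Proof.* Put $J=3d(K+1)$, with $d$ so large that $\binom{d+3}3>\binom{J+2}2$.

Let $F$ be a polynomial of degree at most $d$ in $u,u',u''$. At points of $\mathcal P$, for $j\le J$, the coefficient of $t^j$ in the power series $t^{3d}F$ is a fixed polynomial in $c$ of degree at most $j$. Requiring these polynomials to vanish identically imposes at most $\binom{J+2}2$ linear conditions on $F$. So some nonzero $F$ satisfies them.

By independence, $F$ is a nonzero meromorphic function. It vanishes to order greater than $3dK$ on $\mathcal P$. Hence
$$3dK\,N_{\mathcal P}(r)\le T(r,F)+O(1)\le3d\,T(r,u)+d\,m(r,u'/u)+d\,m(r,u''/u)+O(1).\qquad∎$$

**Proof of B(2).** Let $J=J(2n)$. For $k\le n$ put $\mu_i=i-ka_i/a_k$. Let $U_k\subset\mathbb C^n$ be the set where $a_k\ne0$ and $\mu_1\cdots\mu_{k-1}\ne0$. Poles of type $k$ can occur only if $\mathbf a\in U_k$. On $U_k$ define
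$$\Pi_{k,j}=Q_k(j)\prod_{i=k+1}^n(j-\mu_i).$$
Let $Z_n$ be the Zariski closure of the union of the following sets:

* $\{a_i=a_{i'}=0\}$, for $i\ne i'$;
* $\{\mathbf a\in U_k:\Pi_{k,j}=\Pi_{k,j'}=0\}$, for $k\le n$ and $1\le j<j'\le J$.

To check the codimension, use the coordinates $s_i=1/\mu_i$ $(i<k)$, $a_k$, and $\mu_i$ $(i>k)$ on $U_k$. We have $Q_1=1$. For $k\ge2$,
$$Q_k(j)=1+(1-js_{k-1})\,q_j(s_1,\dots,s_{k-2})$$
with $q_j$ a nonzero polynomial. Thus $Q_k(j)$ is irreducible. At $s=0$ its value is $k$, and its $s_{k-1}$-derivative is $-j(k-1)$. So different $j$ give non-proportional polynomials. Therefore $\Pi_{k,j}$ and $\Pi_{k,j'}$ have no common factor, and $\operatorname{codim}Z_n\ge2$.

Let $\mathbf a\notin Z_n$. By Theorem C we may assume that $u,u',u''$ are algebraically independent. There are at most $n$ residues, and each has at most one distinct index in $\{1,\dots,J\}$. By (4), Lemma 4 applies to each residue with $K=2n$. Hence
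$$N(r,u)\le\tfrac12T(r,u)+S(r,u).$$
At most one $a_i$ vanishes, so Lemma 2 gives $m(r,u)=O(r)+S(r,u)$. Thus $T(r,u)=O(r)$ outside a set of finite measure, and then for all large $r$ by monotonicity. ∎

**Lemma 5.** *If $u$ has level $\ell$, $a_1\cdots a_\ell\ne0$, and $h$ has no zeros, then $T(r,u)=O(r)$.*

*Proof.* The function $w=e^{b_\ell z}/h$ is entire, and $u=-w'/(a_\ell w)$. We may assume that $w$ is transcendental. Let $\nu(r)$ be its central index.

By Wiman–Valiron theory [L, Ch. 3], $w^{(i)}/w=(1+o(1))\xi^i$ with $\xi=\nu(r)/z$. This holds at points of maximum modulus, for $r$ outside a set of finite logarithmic measure. So $y_\ell=0$ gives
$$p(\xi)=o(1+|\xi|^{\ell+1}),$$
where $p(\xi)$ is the value of $y_\ell$ at the constant function $u=-\xi/a_\ell$. The polynomial $p$ has degree exactly $\ell+1$, so $\xi$ is bounded. By monotonicity $\nu(r)=O(r)$, and $w$ has exponential type. ∎

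**Proof of B(3).** By Lemmas 1 and 2, a zero of $h$ would have multiplicity $-ka_\ell/a_k$ for some $k<\ell$. This is excluded, so Lemma 5 applies. ∎

## 6. Proof of Theorem B(1)

Theorem C covers $n\le2$. Let $n=3$, and **suppose that $T(r,u)$ is not $O(e^{Cr})$ for any $C$**. By Theorem C, the functions $u,u',u''$ are algebraically independent. In particular $u$ has level 3, and
$$h=u''-\big((2a_1+a_2)u+b_1+b_2\big)u'+u(a_1u+b_1)(a_2u+b_2). \tag{6}$$

Call a quantity *small* if it is $O(r)+S(r,u)$, and call a meromorphic function small if its characteristic is small. The small functions form a differential field. Since $u$ is not small, it is transcendental over this field.

### 6.1 Two degenerate cases

Suppose $a_3=a_2=0$. Then $y_1=u'-a_1u^2-b_1u$ is an exponential polynomial. If $a_1=0$, so is $u$. Otherwise $u=-w'/(a_1w)$ with $w''-b_1w'+a_1y_1w=0$, and (L) applies. Both cases contradict our assumption.

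Suppose $a_3=a_1=0$ and $a_2\ne0$. Then $h=ce^{b_3z}$. With $R=u'-\frac12a_2u^2+(b_1-b_2)u$, equation (6) reads
$$h=R'-2b_1R+b_1(2b_1-b_2)u.$$
If $b_1(2b_1-b_2)=0$, then $R$ is an exponential polynomial. Linearizing the Riccati equation for $u$ and applying (L) gives a contradiction.

Otherwise, multiply by $e^{-2b_1z}$ and take residues. This shows that $u$ is entire. Use $y_1=u(u'/u-b_1)$ where $|u|\le1$, and $a_2y_1=(y_1'-b_2y_1-h)/u$ where $|u|>1$. It follows that $y_1$ is small. By the second identity $u$ is then small, a contradiction.

In all remaining cases **$m(r,u)$ is small**, by Lemma 2.

### 6.2 Thick residues

Call a residue *thick* if the counting function of the poles with that residue is not small. At least one residue is thick. An exponential polynomial that vanishes at all poles with a given thick residue vanishes identically.

**Lemma 6.** *A thick residue has two distinct positive integer indices $j_1<j_2$. Moreover, a formal solution with this residue exists for every choice of $u_{j_1}$ and $u_{j_2}$.*

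*Proof.* There are two indices. If they are not distinct positive integers, then (4) puts all formal solutions in a single family of the kind considered in Lemma 4.

Suppose they are distinct positive integers. The compatibility condition at $j_1$ holds, because poles with this residue exist. The condition at $j_2$ is a polynomial equation in $u_{j_1}$. If it is nontrivial, there are finitely many families as in Lemma 4, each with parameter $u_{j_2}$.

In either situation, letting $K\to\infty$ in Lemma 4 shows that the residue is not thick. ∎

**Lemma 7.** *Let $\rho$ be thick, with indices $j_1<j_2$. Then $(j_1,j_2)\ne(2,3)$. If $j_1\ge2$, there is another thick residue.*

*Proof.* Let $j_1\ge2$. Then $u_1$ is determined. With $\beta=2u_1/\rho$, the expression
$$R=u'+u^2/\rho-\beta u$$
is a power series for every formal solution with residue $\rho$. In the variables $u,R,R',R''$, the equation $y_3=0$ becomes
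$$R''+\sum_{i=0}^4A_i(R,R')\,u^i=0,$$
with polynomials $A_i$. Suppose that either assertion of the lemma fails. We show that $A_i=0$ for all $i\ge1$.

* Let $(j_1,j_2)=(2,3)$. The first two coefficients of $R$ are $3u_2+\text{const}$ and $4u_3+(\text{a function of }u_2)$. By Lemma 6 they are arbitrary. If $i\ge1$ were maximal with $A_i\ne0$, a general formal solution would give the left side a pole of order $i$.
* Let $\rho$ be the only thick residue. Then $R$ is small, so the functions $A_i(R,R')$, $i\ge1$, vanish identically. The functions $R,R'$ are algebraically independent, because $\mathbb C[u,R,R']=\mathbb C[u,u',u'']$. So $A_i=0$.

Considering weights and the coefficient of $u^4$, we obtain
$$R''+\kappa R^2+k_1R'+k_2R+k_3=0,\qquad\kappa=-\rho^2a_1a_2a_3. \tag{7}$$
Fix a closed disc $\Delta$ without poles of $u$, and put $w=\exp\int u/\rho$ there. Then
$$w''=\beta w'+(R/\rho)\,w. \tag{8}$$
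If $\kappa=0$, then $R$ is an exponential polynomial, and (L) gives a contradiction.

Let $\kappa\ne0$. Then $M=a_3\rho$ is a nonzero integer, and $w^M$ is a constant multiple of $he^{-b_3z}$. So $H=w^{|M|}$ is meromorphic in ℂ. By (8) its poles lie among those of $R$, and their multiplicities are bounded because $u$ has finitely many residues. Theorem C applied to (7) gives $T(r,R)=O(e^{Cr})$. Hence $N(r,H)=O(e^{Cr})$.

Remove discs of radius $e^{-C_1r}$ about the zeros and poles of $R$ in $|z|\le4r$. Choose $C_1$ so large that the sum of their diameters tends to $0$. On the rest of $|z|\le2r$, the differentiated Poisson–Jensen formula gives $|R'/R|+|R''/R|=O(e^{Cr})$. By (7), $|R|=O(e^{Cr})$ there as well.

For large $r$, some horizontal line through $\Delta$ and some circle $|z|=r'\in[r,2r]$ avoid the removed discs. Gronwall's inequality for (8) along these paths gives $\log^+|H|=O(e^{Cr})$ on that circle. Therefore $T(r,H)=O(e^{Cr})$. Since $u$ is a constant multiple of $H'/H$, this is a contradiction. ∎

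### 6.3 The case $a_3=0$, $a_1a_2\ne0$

Here $h=ce^{b_3z}$, and $cb_3\ne0$ by independence. By Lemma 1, the residue $-1/a_1$ has indices $3$ and $\nu_1=2-a_2/a_1$. The residue $-2/a_2$ has indices $3$ and $\nu_2=2-4a_1/a_2$. Note that $(\nu_1-2)(\nu_2-2)=4$.

Suppose a thick residue $\rho$ has index $1$. In both possible cases, $2a_1+a_2=-3/\rho$ and $a_1a_2=1/\rho^2$. Substituting $u=\rho w'/w$ in (6) gives
$$h=\rho\,w'''/w+k_1w''/w+k_2(w'/w)^2+k_3w'/w$$
with constants $k_i$. At a pole with residue $\rho$, the function $w$ has a simple zero, so $k_2=0$. Now (L) gives a contradiction.

Thus no thick residue has index $1$. By Lemma 7 both residues are thick. By Lemma 6, $\nu_1$ and $\nu_2$ are integers $\ge2$ different from $3$. Hence $\nu_1=\nu_2=4$ and $a_2=-2a_1$.

A substitution $v=a_1u+\text{const}$ turns (6) into
$$v''-3\lambda v'=2v^3+Av+\phi(z),$$
where $\lambda,A$ are constants and $\phi$ is a nonconstant exponential polynomial. For $v=t^{-1}+v_1+v_2t+v_3t^2+\cdots$ we find successively
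$$v_1=\frac\lambda2,\qquad v_2=-\frac{\lambda^2}4-\frac A6,\qquad v_3=\frac{\lambda(A+2\lambda^2)-\phi(z_0)}4,\qquad12\lambda v_3+\phi'(z_0)=0.$$
Using also the symmetry $(v,\phi)\mapsto(-v,-\phi)$, we get
$$\pm(\phi'-3\lambda\phi)+3\lambda^2(A+2\lambda^2)=0$$
at the poles of $v$ with residue $\pm1$. Both residues are thick, so both equations hold identically. Hence $\lambda\ne0$, $\phi=ke^{3\lambda z}$ and $A=-2\lambda^2$.

Put $\zeta=e^{\lambda z}$ and $V=v/\zeta$. Then $\lambda^2V_{\zeta\zeta}=2V^3+k$, so $\lambda^2V_\zeta^2=V^4+2kV+\text{const}$. Thus $u$ lies in the differential field $\mathbb C(\zeta,V,V_\zeta)$, which has transcendence degree at most two. This contradicts independence.

### 6.4 The case $a_3\ne0$

Put $v=a_3u+b_3$, $p=-a_1/a_3$ and $q=-a_2/(2a_3)$. After multiplying $h$ by $a_3$, the equation becomes
$$h'=vh,\qquad h=v''+\big(2(p+q)v+c_1\big)v'+2pq\,v^3+c_2v^2+c_3v+c_4, \tag{9}$$
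with constants $c_i$. This form is symmetric in $p$ and $q$.

From now on, residues are those of $v$. A residue that occurs is the order of $h$, so it is an integer $\ge-3$. Put $x=2+6p$ and $y=2+6q$. Lemma 1 gives the following table.

| Residue | Indices |
|---|---|
| $1/p$ (if $p\ne0$) | $2-2q/p$ and $3+1/p$ |
| $1/q$ (if $q\neq0$) | $2-2p/q$ and $3+1/q$ |
| $-3$ | the roots of $j^2-(x+y)j+\frac32xy$ |

If $pq\ne0$, then $h$ has a zero, by Lemma 5. So by symmetry we may assume that
$$p=0\quad\text{or}\quad1/p\text{ is a positive integer}. \tag{10}$$
Some negative residue is thick. Otherwise $h$ would be small, and so would $v=h'/h$.

**Step 1: the residue $-3$ is thick.** Suppose not. Then $1/q\in\{-1,-2\}$ is thick.

Let $q=-1$. The indices of $-1$ are $2$ and $2+2p$. By Lemma 6 and (10), $p=\frac12$ or $p=1$. The first value gives the indices $(2,3)$. For the second, the residue $1$ has the double index $4$, so $-1$ is the only thick residue. Both cases contradict Lemma 7.

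Let $q=-\frac12$. The indices of $-2$ are $1$ and the integer $j=2+4p\ge2$. By Lemma 6 there is a formal solution with $v_1=1/\varepsilon$ and $v_j=0$. By the weights in (4), $\varepsilon v(\varepsilon t)$ converges coefficientwise as $\varepsilon\to0$. The limit is a formal solution of (9) with all $c_i=0$ and with $v_1=1$.

Write this limit as $-2w'/w$, where $w=t-\frac12t^2+\cdots$. Then
$$h=(D+2pv)\big(v'-\tfrac12v^2\big)=-2\,\frac{ww'''-(j-1)w'w''}{w^2}.$$
Since $hw^2$ is constant, $ww'''-(j-1)w'w''=j-1$. Write $w'^2=\Psi(w)=1-\sum_{k\ge1}\psi_kw^k$. Then $w\Psi''-(j-1)\Psi'=2(j-1)\Psi^{-1/2}$. Comparing coefficients of $w^{k-1}$ gives
$$k(j-k)\,\psi_k=2(j-1)\,[w^{k-1}]\Big(1-\sum_i\psi_iw^i\Big)^{-1/2}.$$
The Taylor coefficients of $(1-X)^{-1/2}$ are positive. By induction, $\psi_1,\dots,\psi_{j-1}>0$. For $k=j$ the left side is zero and the right side is positive, a contradiction.

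**Step 2: reduction to $(p,q)=(1,0)$.** Let $j_1<j_2$ be the indices of $-3$. Then
$$x+y=j_1+j_2,\qquad3xy=2j_1j_2.$$
By (10), $x\ge2$ is rational. If its denominator is $d$, then $xy=x(j_1+j_2-x)$ has denominator $d^2$. So $d^2\mid3$ and $d=1$. Hence $x,y$ are positive integers.

If $j_1=1$, then $(3x-2)(3y-2)=-2$, which is impossible. So by Lemma 7 there is another thick residue. We no longer need (10), and by symmetry we take this residue to be $1/p=6/(x-2)$.

It is an integer greater than $-3$, so $x\in\{3,4,5,8\}$. Its index $2(x-y)/(x-2)$ is positive, so $y<x$. Finally,
$$x^2-4xy+y^2=(j_2-j_1)^2$$
must be a positive square. This leaves $(x,y)=(4,1)$ and $(x,y)=(8,2)$. The first gives the indices $(2,3)$, which Lemma 7 excludes.

Thus $p=1$ and $q=0$. The residues $1$ and $-3$ are both thick, and $-3$ has indices $(4,6)$.

**Step 3: the case $(p,q)=(1,0)$.** Put $\theta=c_2$, $\beta=c_2-c_1$ and $R=v'+v^2-\beta v$. Then
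$$h=R'+\theta R+(c_3+\theta\beta)v+c_4.$$
Multiply by $e^{\theta z}$ and take the residue at a zero of $h$. This gives $c_3+\theta\beta=0$. Hence
$$h=R'+\theta R+c_4,\qquad h''-\beta h'=Rh. \tag{11}$$
Since $v=h'/h$ lies in the differential field generated by $R$, the functions $R,R',R''$ are algebraically independent.

Set
$$\lambda=\frac{\theta+\beta}5,\quad\sigma=\theta(\theta+5\lambda),\quad\eta=c_4+2\theta\sigma,\quad G=R''-5\lambda R'+\sigma R-\tfrac12R^2.$$
Then (11) becomes
$$G'+2\theta G=\eta R. \tag{12}$$
Put $\zeta=\int_0^ze^{\lambda t}dt$, and let a dot denote $d/d\zeta=e^{-\lambda z}d/dz$. Let $R_0=\sigma-6\lambda^2$ and $G_0=\frac12(\sigma^2-36\lambda^4)$, and write $R=e^{2\lambda z}U+R_0$. The definition of $G$ becomes
$$\ddot U-\tfrac12U^2=\Gamma,\qquad\Gamma:=e^{-4\lambda z}(G-G_0). \tag{13}$$

Consider a pole with residue $-3$, actual or formal, and put $s=\zeta-\zeta(z_0)$. Then $U=12s^{-2}+\sum_{k\ge-1}U_ks^k$. By (12), $\Gamma=\sum_{k\ge-1}\Gamma_ks^k$ has at most a simple pole. Equation (13) gives
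$$U_{-1}=U_0=0,\qquad\Gamma_{-1}=-12U_1,\qquad\Gamma_0=-10U_2,\qquad\Gamma_2=-\tfrac12U_1^2. \tag{14}$$

*Suppose $\eta=0$.* Then $G=ce^{-2\theta z}$, and $c\theta\ne0$ by independence. So
$$\Gamma=ce^{-(2\theta+4\lambda)z}-G_0e^{-4\lambda z}.$$
By (14), the exponential polynomial $\ddot\Gamma$ vanishes at all poles with residue $-3$. It therefore vanishes identically, and $\Gamma$ is an affine function of $\zeta$. This forces $\lambda\ne0$, $G_0=0$ and $\theta\in\{-2\lambda,-\frac52\lambda\}$.

The value $\theta=-\frac52\lambda$ gives $\sigma=-\frac{25}4\lambda^2$, contrary to $G_0=0$. The value $\theta=-2\lambda$ gives $\Gamma=c$, so $\dot U^2=\frac13U^3+2cU+\text{const}$. Then $R$ lies in the differential field $\mathbb C(e^{\lambda z},U,\dot U)$, of transcendence degree at most two. This contradicts independence.

*Suppose $\eta\ne0$.* Consider any formal solution with residue $-3$ at $z=0$. Then $s=\zeta$ and $e^{\lambda z}=1+\lambda s$. By (12), the form $e^{2\theta z}R\,dz$ has residue zero. This residue equals $12(2\theta+\lambda)$, so $\lambda=-2\theta$.

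Put $V=e^{-\lambda z}G$. Then
$$\dot V=\eta\big(U+R_0(1+\lambda s)^{-2}\big),\qquad\Gamma=(1+\lambda s)^{-3}V-G_0(1+\lambda s)^{-4}.$$
Thus $\Gamma_{-1}=-12\eta$, so $U_1=\eta$ by (14), and
$$V=-12\eta s^{-1}+V_0+\eta R_0s+\tfrac12\eta(\eta-2\lambda R_0)s^2+\cdots.$$
If $\lambda=0$, then $\Gamma_2=\eta^2/2$, whereas (14) gives $\Gamma_2=-\eta^2/2$. This is impossible.

If $\lambda\ne0$, then $\Gamma_0=V_0+\text{const}$ and $\Gamma_2=6\lambda^2V_0+\text{const}$, with constants depending only on the equation. So (14) determines $V_0$, and then $U_2$. Hence $R$ is determined through its $t^2$ term, $h$ through its $t$ term, and $v=h'/h$ through its $t^3$ term. In particular $v_4$ is determined, contrary to Lemma 6.

Every case has led to a contradiction. This proves Theorem B(1). ∎

## References

[B] S. B. Bank, *Some results on analytic and meromorphic solutions of algebraic differential equations*, Adv. Math. 15 (1975), 41–62.

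[CNW] R. Conte, T. W. Ng, C. F. Wu, *Hayman's classical conjecture on some nonlinear second-order algebraic ODEs*, Complex Var. Elliptic Equ. 60 (2015), 1539–1552.

[D] M. V. Demina, *Meromorphic solutions of autonomous ordinary differential equations without the finiteness property*, J. Math. Anal. Appl. 516 (2022), no. 2.

[ELN] A. Eremenko, L. W. Liao, T. W. Ng, *Meromorphic solutions of higher order Briot–Bouquet differential equations*, Math. Proc. Cambridge Philos. Soc. 146 (2009), 197–206.

[ENZ] A. Eremenko, T. W. Ng, T. Zhang, *Entire solutions of higher order Briot–Bouquet equations*, arXiv:2610.20438.

[G] A. Guillot, *Meromorphic vector fields with single-valued solutions on complex surfaces*, Adv. Math. 354 (2019), 106742.

[H] W. K. Hayman, *The growth of solutions of algebraic differential equations*, Rend. Lincei Mat. Appl. 7 (1996), 67–73.

[HW] R. Halburd, J. Wang, *All admissible meromorphic solutions of Hayman's equation*, Int. Math. Res. Not. (2015); arXiv:1411.1796.

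[L] I. Laine, *Nevanlinna Theory and Complex Differential Equations*, de Gruyter, 1993.

[M] D. Marques, *Eremenko's conjecture on higher-order Briot–Bouquet equations*, arXiv:2610.19243.

[NW] T. W. Ng, C. F. Wu, *Nonlinear Loewy factorizable algebraic ODEs and Hayman's conjecture*, Israel J. Math. 229 (2019), 1–38.

[S] N. Steinmetz, *Über das Anwachsen der Lösungen homogener algebraischer Differentialgleichungen zweiter Ordnung*, Manuscripta Math. 32 (1980), 303–308.

[Z] Y. Zhang, *On transcendental meromorphic solutions of Hayman's equation*, arXiv:2211.10587.
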